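\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}
\title{Universality and its Breakdown in the Large Deviations\\ of the Sherrington-Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the spin-glass phase of the Sherrington-Kirkpatrick model an excess $\Delta f$ of the free energy per spin has probability $\exp[-N^2L_2]$. For Gaussian couplings Parisi and Rizzo obtained $L_2\propto\Delta f^{12/5}$ with the replica method. We determine rigorously the order of $L_2$ at small $\Delta f$ for every symmetric coupling distribution of finite variance, at every positive temperature below the critical one. The $12/5$ law holds if and only if a coupling exceeds $t$ with probability $O(t^{-24/7})$. If this probability is $o(t^{-24/7})$, as in the $\pm J$ model, the amplitude is also the Gaussian one. If it is of order $t^{-\gamma}$ with $2<\gamma<24/7$, the exponent becomes $\gamma/(\gamma-2)$. The main tool is a comparison between Gaussian and non-Gaussian disorder that holds at every size and for every negative number of replicas.
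\end{abstract}

\maketitle

The free energy per spin of the Sherrington-Kirkpatrick (SK) model concentrates on the Parisi value, and the two tails of its distribution have different origins. One unusually deep valley is enough to produce a deviation $\Delta f<0$. The logarithm of the probability is then of order $-N|\Delta f|^{6/5}$, as predicted in \cite{PR1} and proved in \cite{AL,Pei}. A deviation $\Delta f>0$ requires all the valleys to be raised together, and is rarer than any exponential in $N$ \cite{DFM,TalLD}. In spherical models its cost is at least of order $N^2$ \cite{DM,HS}. For the SK model Parisi and Rizzo \cite{PR} resummed a divergent loop expansion and found the cost $N^2L_2$ with $L_2\propto\Delta f^{12/5}$. They also argued that this behaviour is universal.

All these results concern Gaussian couplings. The typical free energy is known to depend only on the variance of the couplings \cite{CH,Cha}. This says nothing about $L_2$, because at a cost of order $N^2$ one can change the distribution of every coupling. We are not aware of a determination of the exponent for any other distribution, including $J=\pm1$.

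In this letter we settle the question for all symmetric distributions. Two mechanisms compete: a sample can push in the upper edge of the spectrum of the coupling matrix, or it can do without its largest couplings. The first is universal and gives the exponent $12/5$. The second takes over at the tail exponent $24/7$.

The difficulty is that with $O(N)$ negative replicas the Boltzmann factor of the disorder is not a slowly varying function of a coupling, so the usual Lindeberg replacement has no small parameter. We recover one by maximizing over deterministic shifts of the couplings. We then use gauge symmetry to show that shifting gains almost nothing.

Let the couplings $J_{ij}$, $i<j$, be independent copies of a symmetric variable $\xi$ with $\E\xi^2=1$, and set
\beq
Z=2^{-N}\sum_{\sigma}\exp\Big[\frac{\beta}{\sqrt N}\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big],\qquad F=\ln Z .
\eeq
By Jensen's inequality $F\ge0$ for all real couplings. A label $G$ refers to Gaussian couplings, and $p=p(\beta)=\lim\E_GF/N$. An excess $\Delta f$ of free energy is a deficit $\Delta=\beta\Delta f$ of $F/N$. We denote by $L_2^\pm(\Delta)$ and $\Lambda^\pm(\alpha)$ the upper and lower limits, as $N\to\infty$, of
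\beq
-\frac1{N^2}\ln\Pb\big(F\le N(p-\Delta)\big)\qquad{\rm and}\qquad\frac1{N^2}\ln\E\, e^{-\alpha N(F-Np)} .
\eeq
The second quantity corresponds to $-\alpha N$ replicas, with $\alpha>0$. A statement without superscripts holds for both limits, and $\asymp$ means equality up to constant factors. The distribution of the couplings enters through
\beq
\omega(\varepsilon)=\E\min(\varepsilon\xi^2,\varepsilon^2\xi^4).
\eeq
One has $\omega(\varepsilon)=o(\varepsilon)$ as $\varepsilon\to0$, and $\omega(\lambda\varepsilon)\le\lambda^2\omega(\varepsilon)$ for $\lambda\ge1$. Jensen's inequality gives $\omega(\varepsilon)\ge\varepsilon^2/(1+\varepsilon)$, whence $\omega_G\le6\omega$.

We prove first that for all $N$, $\beta>0$, $n>0$ and $z\ge0$, with an absolute constant $C$,
\beq
\Big|\ln\E(z+Z)^{-n}-\ln\E_G(z+Z)^{-n}\Big|\le CN^2\Big[\omega\big(n\beta^2/N\big)+n\,\omega\big(\beta^2/N\big)\Big].
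\label{comp}
\eeq
For a finite fourth moment the right side is at most $C\beta^4\,\E\xi^4\,(n^2+n)$, uniformly in $N$. Our main result is that for every $\beta>1$ there are $c,C,\alpha_0>0$, depending only on $\beta$, such that
\beq
c\,\Omega(\alpha)\le\Lambda(\alpha)\le C\,\Omega(\alpha),\qquad\Omega(\alpha)=\alpha^{12/7}+\omega(\alpha),\qquad0<\alpha\le\alpha_0 .
\label{main}
\eeq
From (\ref{comp}) and (\ref{main}) we obtain the following behaviour for $\beta>1$ and $\Delta\to0$.
\begin{itemize}
\item[(a)] $L_2(\Delta)\asymp\Delta^{12/5}$ if and only if $\Pb(|\xi|>t)=O(t^{-24/7})$.
\item[(b)] If $\Pb(|\xi|>t)\asymp t^{-\gamma}$ with $2<\gamma<24/7$, then $L_2(\Delta)\asymp\Delta^{\gamma/(\gamma-2)}$.
\item[(c)] If $\Pb(|\xi|>t)=o(t^{-24/7})$, then $L_2^\pm(\Delta)/L_{2,G}^\pm(\Delta)\to1$. If $\E\xi^4<\infty$, then $L_2^\pm-L_{2,G}^\pm=O(\Delta^{38/15})$.
\end{itemize}
The Gaussian exponent is that of \cite{PR}. Since the derivation there is heuristic, we include a proof. That part uses the recent preprints \cite{Lop,AL,Pei,OAI}, in the forms stated below. The proof of (\ref{comp}) uses none of them.

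\medskip

We begin with (\ref{comp}). Put $b=\beta/\sqrt N$, $\varepsilon=nb^2$ and $V=n\ln(z+Z)\ge0$. As a function of one coupling, $V/n$ is the log-Laplace transform of a positive measure on $\{0,\pm b\}$. Its derivatives are cumulants, so
\beq
0\le V''\le\varepsilon,\qquad|V'''|\le C\varepsilon b,\qquad|V''''|\le C\varepsilon b^2 .
\label{der}
\eeq
In particular, adding an independent centered variable $y$ to one coupling raises the mean of $V$ by at most $\varepsilon\E y^2/2$. By Jensen's inequality, $\ln\E e^{-V}+n\ln(z+1)$ therefore lies in $[-\varepsilon N^2/4,0]$. This proves (\ref{comp}) when $\varepsilon>1$, and from now on $\varepsilon\le1$.

Suppose that each coupling is either Gaussian or distributed as $\xi$, and define
\beq
M=\sup_w\E\,e^{-V(J+w)},
\eeq
where $w$ runs over all deterministic arrays. We compare the values $M,M'$ of two such ensembles that differ on one edge. Fix the shifts of the other edges. Let $U(t)$ be the average of $e^{-V}$ over those edges when the shifted coupling on the chosen edge equals $t$. With $x=V'(t)$, (\ref{der}) gives
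\beq
e^{-V(t+y)}\ge e^{-V(t)}\,e^{-xy-\varepsilon y^2/2}.
\label{semi}
\eeq
Averaging over a centered $y$ of unit variance and using Jensen's inequality, we get
\beq
U(t)\le e^{\varepsilon/2}\,\E\,U(t+y),\qquad{\rm hence}\qquad\|U\|_\infty\le e^{\varepsilon/2}\min(M,M').
\label{sup}
\eeq
Averaging (\ref{semi}) instead over a centered Gaussian $y$ of variance $1/\varepsilon$, we get
\beq
\E\big[e^{-V(t)}e^{x^2/4\varepsilon}\big]\le\sqrt2\,\|U\|_\infty .
\label{slope}
\eeq
Thus the slope $x$ is effectively of order $\sqrt\varepsilon$. Now
\[
U''=\E\big[(x^2-V'')e^{-V}\big],\qquad U''''=\E\big[(x^4-6x^2V''+3V''^2+4xV'''-V'''')e^{-V}\big].
\]
By (\ref{der}), (\ref{slope}) and $\varepsilon^{3/2}b\le\varepsilon^2+\varepsilon b^2$, we have $|U''|\le C\varepsilon\|U\|_\infty$ and $|U''''|\le C(\varepsilon^2+\varepsilon b^2)\|U\|_\infty$. Taylor's formula then gives
\[
\Big|\frac{U(t+y)+U(t-y)}2-U(t)-\frac{y^2}2U''(t)\Big|\le C\|U\|_\infty\big[\min(\varepsilon y^2,\varepsilon^2y^4)+n\min(b^2y^2,b^4y^4)\big].
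\]
We average over $y$ with each of the two distributions, subtract, and take the supremum over the shifts. By (\ref{sup}), $|\ln M-\ln M'|\le C[\omega(\varepsilon)+n\omega(b^2)]$. Replacing the edges one at a time, as in \cite{CH,Cha}, we obtain
\beq
|\ln M-\ln M_G|\le CN^2\big[\omega(\varepsilon)+n\omega(b^2)\big].
\label{MM}
\eeq
A Lindeberg estimate for $e^{-V}$ with $V$ quadratic was used in a dynamical problem in \cite{DLZ}.

It remains to remove the shifts. Let $V:\mathbb R^k\to[0,\infty)$ now be any smooth, even, convex function with $\partial_i^2V\le\varepsilon\le1$. Let ${\cal Z}(w)=\E e^{-V(\boldsymbol\xi+w)}$, where $\boldsymbol\xi$ consists of $k$ independent copies of $\xi$. We claim that
\beq
\sup_w{\cal Z}(w)\le e^{k\omega(\varepsilon)}\,{\cal Z}(0).
\label{and}
\eeq
For Gaussian variables this holds without the exponential factor, by Anderson's inequality \cite{And}. For general $\xi$ we use the fact that midpoints on the discrete cube gain entropy \cite{OV}, with the sequential coupling of \cite{GRST}.

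Take $w$ with ${\cal Z}(w)\ge0.9\sup{\cal Z}$. Let $Y$ have density $e^{-V(y+w)}/{\cal Z}(w)$ with respect to the law of $\boldsymbol\xi$. By the first inequality in (\ref{sup}), each $Y_i$ has density at most $e^{1/2}/0.9<2$ with respect to the law of $\xi$. Write $Y_i=r_iu_i$ with $r_i=|Y_i|$ and $u_i=\pm1$, using a fair sign when $r_i=0$.

Conditionally on $r$ we construct $u$ together with a vector $u'$ distributed as $-u$, one coordinate at a time. Let $\pi_i$ be the probability of $u_i=1$ given $r$ and $u_{<i}$, and define $\pi_i'$ likewise. Draw both signs from the same uniform variable, so that they differ with conditional probability $\delta_i=|\pi_i-\pi_i'|$. Finally let $u_i''$ be $u_i$ or $u_i'$ according to an independent fair coin. Put $Y_i'=r_iu_i'$ and $Y_i''=r_iu_i''$.

Given $Y$ and $Y'$, the coordinates of $Y''$ are independent, with means $(Y_i+Y_i')/2$ and variances $r_i^2\,1_{u_i\ne u_i'}$. By convexity, $2V((Y+Y')/2)\le V(Y+w)+V(Y'-w)$. The last two terms have the same mean because $V$ is even. Therefore
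\beq
\E V(Y'')\le\E V(Y+w)+\frac\varepsilon2\sum_i\E\,r_i^2\delta_i .
\label{en}
\eeq
Given $r$ and the past of all three sequences, $u_i''=1$ with probability $(\pi_i+\pi_i')/2$. Conditioning lowers the Shannon entropy $H$, and the binary entropy function has second derivative at most $-4$. Since $H(u'|r)=H(u|r)$, the chain rule gives
\beq
H(u''|r)\ge H(u|r)+\frac12\sum_i\E\,\delta_i^2 .
\label{ent}
\eeq
The magnitudes of $Y$ and $Y''$ coincide, and under the law of $\boldsymbol\xi$ the signs are uniform and independent of the magnitudes. Using $Y''$ as a trial in the Gibbs variational principle for ${\cal Z}(0)$, we find from (\ref{en}) and (\ref{ent})
\[
\ln{\cal Z}(0)\ge\ln{\cal Z}(w)-\frac12\sum_i\E\big[\varepsilon r_i^2\delta_i-\delta_i^2\big]\ge\ln{\cal Z}(w)-\frac12\sum_i\E\min(\varepsilon r_i^2,\varepsilon^2r_i^4).
\]
By the density bound, each term of the last sum is at most $2\omega(\varepsilon)$. Letting ${\cal Z}(w)$ approach its supremum proves (\ref{and}).

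The function $n\ln(z+Z)$ is convex in the couplings. It is also even in the $N-1$ couplings of any one spin, whatever the other couplings are, because that spin can be flipped. Applying (\ref{and}) to the spins in turn removes all the shifts and gives
\[
\E e^{-V}\le M\le e^{N^2\omega(\varepsilon)}\,\E e^{-V}.
\]
Together with (\ref{MM}) this proves (\ref{comp}). Taking $z=0$ and either $n\to0$ or $n=\alpha N$, we record two consequences:
\beq
\E F/N\to p(\beta),\qquad|\Lambda^\pm(\alpha)-\Lambda_G^\pm(\alpha)|\le C\,\omega(\alpha\beta^2).
\label{cons}
\eeq

\medskip

We now turn to Gaussian couplings and show that
\beq
\Lambda_G(\alpha)\asymp\alpha^{12/7}
\label{gauss}
\eeq
for small $\alpha$. From here on $\beta>1$ is fixed, and constants may depend on it.

We need some facts on the Parisi solution. For an overlap distribution on $[0,1]$ with distribution function $\zeta$, let
\[
\phi_t+\frac{\beta^2}2\big(\phi_{xx}+\zeta\phi_x^2\big)=0,\qquad\phi(1,x)=\ln\cosh x,\qquad{\cal P}(\zeta)=\phi(0,0)-\frac{\beta^2}2\int_0^1t\,\zeta(t)\,dt .
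\]
The functional $\cal P$ is weakly continuous, its minimum is $p$ \cite{Gue,Tal}, and its minimizer is unique \cite{AC2}. The function $\phi$ is even and convex in $x$, with $|\phi_x|<1$ and bounded higher $x$-derivatives \cite{AC1}. The support of the minimizer is an interval $[0,q]$ with $0<q<1$ \cite[Theorem 1.1]{Lop}, and $\zeta(t)\asymp t$ on it (\cite[Section 7]{AL}, \cite[Theorem 1]{Pei}). For $t\ge q$ we have $\zeta=1$ and $\phi=\ln\cosh x+\beta^2(1-t)/2$, and we keep these formulas for $t>1$.

Consider the diffusion $dX=\beta^2\zeta\phi_x\,dt+\beta\,dB$ with $X_0=0$. Put $m_t=\phi_x(t,X_t)$ and $s_t=\beta\phi_{xx}(t,X_t)$, so that $dm=s\,dB$, and define
\[
Q(t)=\E m_t^2,\qquad v(t)=\E s_t^2=Q'(t),\qquad a(t)=\E s_t .
\]
On the support $Q(t)=t$ \cite{AC1}, so $v=1$ there and $a(0)=1$. It\^o's formula gives $a'=-\beta\zeta v$, and for $t\ge q$ we have $a=\beta(1-Q)$. Consequently
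\beq
a(t)=\beta\int_t^1\zeta\quad{\rm and}\quad1-a(t)\asymp t^2\quad(t\le q),\qquad a(t)\le a(q)<1\quad(t\ge q).
\label{marg}
\eeq
We also have $v(t)<1$ for $t>q$. Indeed, by Girsanov's theorem,
\[
v(t)=\beta^2e^{\beta^2(1-t)/2}\,\E\Big[{\rm sech}^3(\beta B_q+y)\,e^{-\int_{[0,q]}\phi(r,\beta B_r)\,d\zeta(r)}\Big],\qquad y=\beta(B_t-B_q).
\]
At fixed $y$ the expectation is even and, by Pr\'ekopa's theorem, log-concave in $y$. It is thus largest at $y=0$, which gives $v(t)\le e^{-\beta^2(t-q)/2}$.

Let $I$ be the Legendre transform of $\ln\cosh$. It\^o's formula applied to $\phi-X\phi_x$ on $[0,q]$ yields
\[
p=\beta\int_0^qa\,dt-\E I(m_q)+\frac{\beta^2}4(1-q)^2 .
\]
For $t>q$ one has $d\,\E I(m_t)/dt=\beta a/2$. Since $I$ is bounded, $Q\to1$, and so $\int_q^\infty\beta av\,dt=\beta^2(1-q)^2/2$. Hence
\beq
p=\lim_{t_1\to\infty}\Big[\frac\beta2\int_0^{t_1}a\,(1+v)\,dt-\E I(m_{t_1})\Big].
\label{pid}
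\eeq

The upper bound in (\ref{gauss}) will come from affine minorants of $F$. Suppose that $F(J')\ge F_0(J)+h(J)\cdot(J'-J)$ for all $J,J'$, with $F_0$ integrable and $h$ square integrable. Then
\beq
\ln\E_Ge^{-nF}\le-n\,\E_GF_0+\frac{n^2}2\int_0^1\E_G\big[h(J)\cdot h(J^r)\big]\,dr,
\label{BD}
\eeq
where $J^r$ is a copy of $J$ with entrywise correlation $r$. To see this, write $J=W_1$ for a Brownian motion $W$. By the Bou\'e-Dupuis formula \cite{BD}, $-\ln\E_Ge^{-nF}$ is the infimum over adapted drifts $\eta$ of
\[
\E\Big[nF\Big(W_1+\int_0^1\eta_r\,dr\Big)+\frac12\int_0^1|\eta_r|^2dr\Big].
\]
Insert the minorant at $W_1$, replace $h(W_1)$ by its conditional mean at time $r$, and complete the square. The mean square of that conditional mean is $\E_G[h(J)\cdot h(J^r)]$, which proves (\ref{BD}). For $F_0=F$ and $h=\nabla F$ this is a known bound on the lower tail of a convex function by its variance \cite{PV,Chen}. We shall instead give up a little of the mean in exchange for a variance of order one.

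Let $G$ be the symmetric matrix with entries $J_{ij}/\sqrt N$ and zero diagonal. Let $\mathbf m_t\in(-1,1)^N$ be any martingale with $\mathbf m_0=0$ and $d\mathbf m=A\,d\mathbf B$, where $A$ is a bounded $N\times2N$ matrix whose first square block is $A_1$. For every such matrix $G'$ of couplings and every bounded deterministic $y(t)$,
\beq
F(G')\ge\frac\beta2\Tr(G'\Sigma)-\sum_i\E I(\mathbf m_{t_1,i})+\E\int_0^{t_1}\Big[y\,\Tr A_1-\frac{y^2}2\sum_i(1-\mathbf m_{t,i}^2)\Big]dt,\qquad\Sigma=\E\int_0^{t_1}AA^T\,dt .
\label{minor}
\eeq
Indeed, let $\Psi(\mathbf m)$ be the Legendre transform of $\ln Z$ with respect to external fields, at couplings $G'$. It is bounded on the cube, and $\Psi(0)=-F(G')$. A product trial measure shows that $-\Psi(\mathbf m)\ge\beta\,\mathbf m^TG'\mathbf m/2-\sum_iI(\mathbf m_i)$. The Hessian of $\Psi$ is the inverse of the spin covariance matrix $\chi$, whose trace is $\sum_i(1-\mathbf m_i^2)$. Now (\ref{minor}) follows from It\^o's formula for $\Psi(\mathbf m_t)$ and the inequality $\Tr(A^T\chi^{-1}A)\ge2y\,\Tr A_1-y^2\,\Tr\chi$.

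We choose the martingale as a function of $G$, in the spirit of the algorithms of \cite{Sub,Mon,JSS}. If $\|G\|>3$ we use the trivial minorant $F\ge0$. Otherwise, fix $\theta>0$ and piecewise continuous coefficients $c_j(t)\ge0$, finitely many in number, with $|c|^2=\sum_jc_j^2\le1-\theta$. For $\mathbf x\in\mathbb R^N$ put
\[
S=v^{-1/2}\,{\rm diag}\big(\beta\phi_{xx}(t,\mathbf x_i)\big),\qquad\bar a=a/\sqrt v,
\]
\[
P_{-1}=0,\qquad P_0=1,\qquad P_{j+1}=GSP_j-\bar aSP_{j-1},\qquad P=\sum_jc_jP_j .
\]
Let $K(t,\mathbf x)$ be the $N\times2N$ matrix $(P,\sqrt{1-|c|^2}\,\mathbf 1)$, where $\mathbf 1$ is the identity, with each row divided by its norm. These norms are at least $\sqrt\theta$. Hence $K$ is Lipschitz in $\mathbf x$, and $\|K\|$ is bounded independently of $N$. We solve
\[
d\mathbf X_i=\beta^2\zeta\,\phi_x(t,\mathbf X_i)\,dt+\beta\,(K\,d\mathbf B)_i,\qquad\mathbf X_0=0,
\]
and set $\mathbf m_{t,i}=\phi_x(t,\mathbf X_{t,i})$, so that $A=\sqrt v\,SK$. The rows of $K$ are unit vectors. By L\'evy's theorem each $\mathbf X_i$ therefore has exactly the law of $X$, for every $G$.

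Empirical averages over the sites concentrate. For smooth $\varphi$ with bounded derivatives, let $\varphi(r,x)=\E[\varphi(X_t)|X_r=x]$. For bounded weights $w_i$, the martingale $N^{-1}\sum_iw_i\varphi(r,\mathbf X_{r,i})$ has quadratic variation $O(1/N)$, because $\|K\|$ is bounded. Write $\tr=N^{-1}\Tr$, and $\simeq$ for equality up to terms vanishing in probability. Then $\tr S\simeq\bar a$ and $\tr S^2\simeq1$. Let $S'$ come from a second run, at any time $t'$, with an independent $\mathbf B$ and a matrix $G'$. Conditioning on that run, we also get $\tr(S^kS'^l)\simeq\tr S^k\,\tr S'^l$.

Although $S$ and $S'$ depend on the couplings, the traces we need are given by free probability. Let $G'$ have correlation $r$ with $G$. Consider $\tr$ of a fixed word in $G$, $G'$ and bounded deterministic diagonal matrices. By Wick's theorem its mean is the sum over non-crossing pairings, up to a uniform $O(1/N)$. On the event $\|G\|,\|G'\|\le3$, whose complement is exponentially unlikely, it is $O(1/N)$-Lipschitz in the underlying Gaussian variables. Within that event a deviation $\delta$ thus has probability at most $2e^{-c\delta^2N^2}$ for large $N$. A $\delta$-net of the diagonal matrices has only $e^{O(N)}$ points. The non-crossing formula therefore holds simultaneously for all bounded diagonal matrices.

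It is convenient to use Wick words, from which the internal contractions are subtracted \cite{BS}. For diagonal $D$'s and words $Y,Y'$ they obey
\begin{gather}
\wick{YGD}\ \wick{D'GY'}=\wick{YGDD'GY'}+\tr(DD')\,\wick{Y}\ \wick{Y'}\,,\label{w1}\\
\tr\big[(\wick{D_0GD_1\cdots GD_k})^T\,\wick{D_0'G'D_1'\cdots G'D_l'}\big]\simeq\delta_{kl}\,r^k\prod_{j=0}^k\tr(D_jD_j').\label{w2}
\end{gather}
By (\ref{w1}), inside traces we may replace $P_j$ by $\wick{(GS)^j}$, and $PP^T$ by
\[
\sum_{i,j\ge0}\kappa_{ij}\,\wick{(GS)^i(SG)^j}\,,\qquad\kappa_{ij}=\sum_{l\ge0}c_{i+l}\,c_{j+l}.
\]
By (\ref{w2}), $\tr(DPP^T)\simeq|c|^2\,\tr D$ uniformly over bounded diagonal $D$. Taking for $D$ the signs of the errors, we see that the squared row norms tend to one in mean absolute value. The normalization in $K$ can thus be dropped inside traces. The second block of $K$ changes $\kappa_{00}$ to $1$, and with this convention $AA^T$ may be replaced by $v\sum_{i,j}\kappa_{ij}\,\wick{(SG)^iS^2(GS)^j}$. All the traces are bounded, so (\ref{w2}) and dominated convergence give
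\begin{gather}
\E\,\tr A_1\to c_0a,\qquad\E\,\tr(GAA^T)\to2a\sqrt v\,\kappa_{10},\label{lim1}\\
\E\,\tr\big[\Sigma(G)\Sigma(G')\big]\to\sum_{k\ge0}r^k\,\Gamma_k^2,\qquad\Gamma_k=\int_0^{t_1}v\,\bar a^k\sum_{i+j=k}\kappa_{ij}\,dt .\label{lim2}
\end{gather}
In (\ref{lim2}) we used the factorization between the two runs, and the fact that a word of length $k$ contains $k$ factors $S$ and one factor $S^2$.

We now fix $0<\tau<q$ and choose the coefficients, all multiplied by $\sqrt{1-\theta}$. For $t\le q$ we take $y=0$ and
\[
c_j=\sqrt{\frac2{j_*+2}}\,\sin\frac{\pi(j+1)}{j_*+2},\qquad0\le j\le j_* .
\]
Here $j_*=\lceil\tau^{-2}\rceil$ for $t\le\tau$, and $j_*$ is a large integer $j_1$ for $\tau<t\le q$. This gives $\kappa_{10}=(1-\theta)\cos(\pi/(j_*+2))$. For $t>q$ we take $c_j=\sqrt{1-v}\,v^{j/2}$ for $j\le j_1$, and $y=\beta c_0$.

Let $F_0$ be the right side of (\ref{minor}) at $G'=G$. By (\ref{lim1}), and $1-Q=a/\beta$ for $t>q$,
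\[
\frac{\E F_0}N\to\beta\int_0^{t_1}a\sqrt v\,\kappa_{10}\,dt+\frac\beta2\int_q^{t_1}a\,c_0^2\,dt-\E I(m_{t_1}).
\]
Let $\theta\to0$ and $j_1\to\infty$. For $t>\tau$ the total integrand tends to $\beta a(1+v)/2$, as in (\ref{pid}). For $t\le\tau$ it falls short of this by $O(\tau^4)$. As $t_1\to\infty$ the limit is therefore at least $p-C\tau^5$.

For the variance, note that $\kappa_{ij}\le1$ for $t\le q$ and $\kappa_{ij}\le v^{(i+j)/2}$ for $t>q$. For $t\le\tau$, $\kappa_{ij}$ vanishes when $i+j>2\lceil\tau^{-2}\rceil$. By (\ref{marg}) and $\int_0^\infty v\,dt=1$, uniformly in $\theta,j_1,t_1$,
\[
\frac{\Gamma_k}{k+1}\le\tau\,1_{k\le2\lceil\tau^{-2}\rceil}+\int_\tau^qe^{-ckt^2}dt+a(q)^k .
\]
The integral is at most $Ce^{-ck\tau^2/2}/\sqrt{k+1}$, and so $\sum_k\Gamma_k^2/(k+1)\le C\tau^{-2}$. The slope of the minorant is $h_{ij}=\beta\Sigma_{ij}/\sqrt N$. Since the diagonal of $\Sigma$ is nonnegative, $h(J)\cdot h(J^r)\le(\beta^2/2)\,\tr[\Sigma(G)\Sigma(G')]$. Inserting these estimates in (\ref{BD}) with $n=\alpha N$, we obtain
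\beq
\Lambda_G^+(\alpha)\le C\big(\alpha\tau^5+\alpha^2\tau^{-2}\big).
\eeq
The choice $\tau=\alpha^{1/7}$ proves the upper bound in (\ref{gauss}).

As a check, the construction can be run for $\beta<1$, where $q=0$. In the limit it gives $\Gamma_k=\beta^k$. The off-diagonal terms $k\ge1$ then contribute $\sum_{k\ge2}\beta^{2k}/2k$ to the integral in (\ref{BD}), which is the known limiting variance of $F$ \cite{ALR}.

\medskip

For the lower bound in (\ref{gauss}) we push in the edge of the spectrum. Add to $G$ independent diagonal entries of variance $2/N$, so that it becomes a matrix of the Gaussian orthogonal ensemble, and use the exponent $\beta\sigma^TG\sigma/2$. This adds an independent centered Gaussian of variance $\beta^2/2$ to $F$. It changes $\Lambda_G$ by $\alpha^2\beta^2/4$, which is negligible.

We use the main theorem of \cite{OAI}. Suppose that the eigenvectors are Haar distributed, the spectral measure converges to a compactly supported $\nu$, and the extreme eigenvalues converge to its edges. Then $F/N$ converges, almost surely and in mean, to
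\beq
{\cal F}(\nu)=\inf_\zeta\Big[{\cal S}(\zeta)+\frac\beta2\int_0^1R_\nu\big(\beta D_\zeta(t)\big)\,dt\Big],\qquad D_\zeta(t)=\int_t^1\zeta .
\label{orth}
\eeq
Here $R_\nu(x)=b_\nu(x)-1/x$, and $b_\nu(x)$ is the smallest $b$, not below the upper edge of $\nu$, with $g_\nu(b)\equiv\int\nu(d\lambda)/(b-\lambda)\le x$. The term ${\cal S}(\zeta)$ does not depend on $\nu$. It is the supremum of $\ell(h)+\frac12\int_0^1\zeta^{-1}h$ over nonnegative nondecreasing step functions $h$, where $\zeta^{-1}$ is the quantile function and $\ell(h)$ is the one-spin Parisi recursion with variance profile $h$, minus $\frac12\max h$. Letting $h\to\beta^2\zeta^{-1}$ gives $\ell(h)\to\phi(0,0)-\beta^2/2$, and hence
\beq
{\cal S}(\zeta)+\frac{\beta^2}2\int_0^1D_\zeta\,dt\ge{\cal P}(\zeta).
\label{SP}
\eeq

For the semicircle law $\nu_0$ on $[-2,2]$ we have ${\cal F}(\nu_0)=p$, and $R_{\nu_0}(x)=x$ for $x\le1$. Fix a minimizing sequence $\zeta_j$ in (\ref{orth}) that converges weakly. Then $D_{\zeta_j}$ converges uniformly to some $D$. If $\beta D(0)\le1$, (\ref{SP}) shows that the limit of $\zeta_j$ minimizes $\cal P$, so $\beta D=a$ on $[0,q]$. Otherwise $\beta D>1$ near the origin. In both cases, by (\ref{marg}),
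\beq
\beta D(t)\ge1-Ct^2\qquad{\rm for\ small\ }t .
\label{Dt}
\eeq

For small $\eta>0$ let $\psi(\lambda)=\frac12(\lambda-2+\eta)_+$. Move each eigenvalue $\lambda$ to $\lambda-\psi(\lambda)$, and let $\nu$ be the image of $\nu_0$. Its upper edge is $2-\eta/2$, and $b_\nu\le b_{\nu_0}$ everywhere. The eigenvalues in $[2-\eta/2,2]$ move by at least $\eta/4$, so $g_\nu(2)\le1-c\sqrt\eta$. For $2-\eta/4\le b\le2$ we have $b-\lambda+\psi(\lambda)\ge\max(\eta,2-\lambda)/4$, so $|g_\nu'(b)|\le C/\sqrt\eta$. It follows that, for some $c_1,c_2>0$,
\[
b_\nu(x)\le2-c_1\eta\le b_{\nu_0}(x)-c_1\eta\qquad{\rm whenever}\quad x\ge1-c_2\sqrt\eta .
\]
By (\ref{Dt}), for large $j$ this applies to $x=\beta D_{\zeta_j}(t)$ on an interval of length $c\eta^{1/4}$. Using $\zeta_j$ as a trial in (\ref{orth}), we obtain
\beq
{\cal F}(\nu)\le p-c\,\eta^{5/4}.
\label{gain}
\eeq

To compute the cost, let $d_{ij}=(\psi(\lambda_i)-\psi(\lambda_j))/(\lambda_i-\lambda_j)$ and $d_{ii}=\psi'(\lambda_i)$. All these numbers lie in $[0,1/2]$. The eigenvalue density is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|\,e^{-N\sum_i\lambda_i^2/4}$, so the relative entropy of the deformed ensemble is
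\[
\E\Big[\frac N4\sum_i\big(\psi(\lambda_i)^2-2\lambda_i\psi(\lambda_i)\big)-\sum_{i\le j}\ln(1-d_{ij})\Big]\le\E\Big[\frac N4\sum_i\psi(\lambda_i)^2+\sum_{i\le j}d_{ij}^2\Big].
\]
Here we used $-\ln(1-d)\le d+d^2$, and the terms linear in $\psi$ cancel by integration by parts. On the support of $\nu_0$, $d_{ij}$ vanishes unless the larger eigenvalue exceeds $2-\eta$. In that case it is at most $\min(1,\eta/(2-\lambda))$, where $\lambda$ is the smaller one. By the semicircle law the cost is at most $(C\eta^3+o(1))N^2$, the same order as for a hard wall \cite{DM}.

We apply (\ref{orth}) conditionally on the spectrum; the bound $|F|/N\le\beta\|G\|/2$ gives uniform integrability. The Gibbs variational principle and (\ref{gain}) then yield
\beq
\Lambda_G^-(\alpha)\ge c\,\alpha\,\eta^{5/4}-C\eta^3-\alpha^2\beta^2/4 .
\eeq
Taking for $\eta$ a small multiple of $\alpha^{4/7}$ completes the proof of (\ref{gauss}).

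\medskip

We can now prove (\ref{main}). The upper bound follows from (\ref{cons}) and (\ref{gauss}). So does the lower bound, if $\omega(\alpha)\le c_3\alpha^{12/7}$ with $c_3$ small enough. In the remaining case it suffices to show that $\Lambda^-\ge c\,\omega$, and we may assume $\omega(\alpha)\ge2\alpha^2$.

Let $u=\min(\alpha\xi^2,1)$, so that $\E u\le\alpha$, $\E u^2\le\omega(\alpha)$ and $\E\xi^2u=\omega(\alpha)/\alpha$. Reweight each coupling by the density $(1-\lambda u)/(1-\lambda\E u)$, with $0<\lambda\le1/2$. The relative entropy per coupling is at most the variance of this density, hence at most $4\lambda^2\omega(\alpha)$. The new distribution is symmetric, and its variance $\rho^2$ satisfies
\[
1-\rho^2=\lambda\,\frac{\omega(\alpha)/\alpha-\E u}{1-\lambda\E u}\ge\frac{\lambda\,\omega(\alpha)}{2\alpha}.
\]
By (\ref{cons}) the mean of $F/N$ in the new ensemble tends to $p(\beta\rho)$. This is at most $\rho\,p(\beta)$, because $p$ is convex and $p(0)=0$. The variational principle gives
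\[
\Lambda^-(\alpha)\ge\big(\lambda p/4-2\lambda^2\big)\,\omega(\alpha).
\]
Since $p>0$, a small fixed $\lambda$ proves (\ref{main}).

To pass to probabilities, put $Y=e^{-\alpha N(F-Np)}$. We use Markov's inequality for $Y$, the Paley-Zygmund inequality $\Pb(Y\ge\E Y/2)\ge(\E Y)^2/4\E Y^2$, and $\Omega(2\alpha)\le4\Omega(\alpha)$. With the constants of (\ref{main}) they give, for $\alpha\le\alpha_0/2$,
\beq
L_2^-\Big(\frac{2C\,\Omega(\alpha)}\alpha\Big)\ge C\,\Omega(\alpha),\qquad L_2^+\Big(\frac{c\,\Omega(\alpha)}{2\alpha}\Big)\le4C\,\Omega(\alpha).
\label{LL}
\eeq
These bounds describe $L_2$ for every symmetric $\xi$, with no regularity assumption on the tail. Integration by parts shows that a tail $O(t^{-\gamma})$ with $2<\gamma<4$ gives $\omega(\alpha)=O(\alpha^{\gamma/2})$, and likewise with $o$ in place of $O$. Conversely $\omega(\alpha)\ge\Pb(|\xi|>\alpha^{-1/2})$. Thus (\ref{LL}) gives (b) and the sufficiency in (a). If $t^{24/7}\Pb(|\xi|>t)$ is unbounded, then $\Omega(\alpha)/\alpha^{12/7}\to\infty$ along a sequence $\alpha\to0$. At the points $\Delta=c\Omega/2\alpha\to0$, the ratio $L_2^+/\Delta^{12/5}$ is $O((\alpha^{12/7}/\Omega)^{7/5})$ and tends to zero. This proves the necessity.

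For (c) we use the parameter $z$ in (\ref{comp}). With $z=e^{N(p-\Delta)}$ and any $\delta>0$,
\[
2^{-n}\,\Pb\big(F\le N(p-\Delta)\big)\le\E(1+Z/z)^{-n}\le\Pb\big(F\le N(p-\Delta+\delta)\big)+e^{-nN\delta}.
\]
Taking $n=\alpha N$, we obtain
\beq
L_2^\pm(\Delta)\ge\min\big\{L_{2,G}^\pm(\Delta-\delta),\ \alpha\delta\big\}-C\omega(\alpha),
\label{swap}
\eeq
and the same inequality with the two ensembles exchanged.

Let $\delta=\eta\Delta$ with $0<\eta<1/2$. Let $\alpha$ be a large constant times $\Delta^{7/5}/\eta$, so that $\alpha\delta\ge2L_{2,G}^+(2\Delta)$. Under the hypothesis of (c), $\omega(\alpha)=o(\Delta^{12/5})$ at fixed $\eta$. For small $\Delta$ the two forms of (\ref{swap}) then place $L_2^\pm(\Delta)$ between $L_{2,G}^\pm(\Delta-\delta)-C\omega(\alpha)$ and $L_{2,G}^\pm(\Delta+\delta)+C\omega(\alpha)$.

Since $F$ is convex, Pr\'ekopa's theorem shows that the Gaussian rate is convex in $\Delta$ at every $N$. It is also nonnegative and nondecreasing. Its change between $\Delta$ and $\Delta\pm\delta$ is therefore at most $\eta$ times its value at $2\Delta$. We conclude that
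\beq
\big|L_2^\pm(\Delta)-L_{2,G}^\pm(\Delta)\big|\le C\eta\,\Delta^{12/5}+C\omega\big(\Delta^{7/5}/\eta\big).
\eeq
Letting $\Delta\to0$ and then $\eta\to0$ gives the first statement in (c). For a finite fourth moment $\omega(\alpha)=O(\alpha^2)$, and the same argument with $\eta=\Delta^{2/15}$ gives the second.

\medskip

The universality of the $12/5$ law thus has a simple origin. For light tails the details of the distribution affect $\Lambda$ at most at order $\alpha^2$, while the marginal modes produce the larger term $\alpha^{12/7}$. A tail $t^{-\gamma}$ produces a term $\alpha^{\gamma/2}$, and the two exchange roles at $\gamma=24/7$. For example, the $\pm J$ model has the same leading tail as the Gaussian one. Student couplings with three degrees of freedom have the same typical free energy, but $L_2\asymp\Delta^3$.

We have not computed the common amplitude in (c), nor shown that $L_2^+=L_2^-$. The comparison (\ref{comp}) requires a symmetric distribution, and it is not uniform as $\beta\to\infty$. We conjecture that (a), (b) and (c) remain true for all centered distributions of unit variance, and for the ground-state energy.

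\end{document}
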